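\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mlin}{\mathcal{L}}
\newcommand{\mdef}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\title{Pseudospectrum enclosures by finite sections\\ for arbitrary operators}
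\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Every bounded operator $A$ on a separable Hilbert space is shown to have an
  orthonormal basis in which the $n$-th finite section encloses all
  pseudospectra of $A$ from inside and outside. The error in the level is at
  most $C\|A\|n^{-1/4}$ for every $n$, with an absolute constant $C$, and the
  spectra of the sections converge to the spectrum of $A$. We also show that
  every trial space of dimension $k$ can be enlarged to one of dimension at
  most $n$ whose Galerkin matrix has backward error, and hence pseudospectral
  pollution, at most $43\|A\|\sqrt{k/n}$. Local enclosures of order $n^{-1/4}$
  are obtained for unbounded operators, including conforming Galerkin
  discretizations of coercive forms without any compactness assumption.
  Examples show that both rates are optimal among backward stable
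  discretizations.
\end{abstract}

\section{Introduction}

The $\eps$-pseudospectrum $\sigma_\eps(A)$ of an operator $A$ on a Hilbert
space $H$ records how far the spectrum can move under perturbations of norm
less than $\eps$. For non-normal operators it carries information on
stability and transient growth that the spectrum does not, see \cite{TE}. In
infinite dimensions it is normally computed by choosing a finite-dimensional
trial space $U$ and plotting the pseudospectrum of the Galerkin matrix
$A_U=P_UA|_U$. This can fail badly: spurious eigenvalues may appear anywhere
in the essential numerical range \cite{BMT}. One would therefore like to know
whether good trial spaces always exist, how large they have to be, and whether
a bad one can be repaired.

Convergence of the discrete pseudospectra is known under structural
assumptions. It holds for classes of Toeplitz and convolution operators
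\cite{Boe}, and, away from exceptional levels, under generalized norm
resolvent convergence \cite{BS}. For matrix approximations the latter forces
the resolvent to be compact; recent finite element results of this type are in
\cite{BHLZ}. Under strong resolvent convergence, B\"ogli \cite{Bog} obtains
convergence outside a set that depends on the scheme. The existence of good
trial spaces was proved by Brown \cite{Bro} for quasidiagonal operators and by
Pal and Yakubovich \cite{PY} for quasitriangular operators, in both cases
without a general bound on the dimension. Pokrzywa \cite{Pok} determined
possible limits of the spectra of compressions. A different line of work
avoids pollution by giving up square matrices \cite{Han}. For operators with a
local structure it yields convergent enclosures in terms of a whole family of
rectangular sections \cite{CCL,BLW}.

Frommer, Jacob, Vorberg, Wyss and Zwaan \cite{FJVWZ} enclose $\sigma_\eps(A)$
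by means of numerical ranges of shifted inverses of a single approximating
matrix $A_n$. Their enclosure is valid from some index $n_0$ on, and they
estimate $n_0$ for uniform approximations of operators with compact resolvent.
This raises the question whether one matrix of controlled size can enclose the
pseudospectra of a general operator.

In this article we show that it can, and that the size depends only on the
accuracy. More precisely, every bounded operator $A$ has an orthonormal basis
$(e_n)$ such that the Galerkin matrices $A_n$ on $U_n=\spn\{e_1,\dots,e_n\}$
satisfy
\begin{equation}\label{eq:main}
  \sigma_\eps(A)\subset\sigma_{\eps+\delta_n}(A_n),\qquad
  \sigma_\eps(A_n)\subset\sigma_{\eps+\delta_n}(A),\qquad
  \delta_n=C\|A\|n^{-1/4},
\end{equation}
for all $n\in\N$ and all $\eps>0$, see Theorem~\ref{theo:basis}. Here $C$ is
an absolute constant. In the same basis $\sigma(A_n)\to\sigma(A)$ in the
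Hausdorff metric, and the sections are backward stable: there are operators
$E_n$ with $\|E_n\|\le\delta_n$ such that
\begin{equation}\label{eq:main2}
  (A_n-z)^{-1}=P_{U_n}(A+E_n-z)^{-1}|_{U_n}
  \qquad\text{for all } z\in\varrho(A+E_n).
\end{equation}
Theorem~\ref{theo:enlarge} answers the question about repair. Any trial space
of dimension $k$ lies in one of dimension at most $n$ for which
\eqref{eq:main2} holds with a perturbation of norm at most
$43\|A\|\sqrt{k/n}$. Thus a prescribed pollution level costs a fixed factor in
the number of unknowns, whatever the operator. Section~\ref{sec:unbounded}
contains versions of \eqref{eq:main} on bounded sets for all closed operators
with non-empty resolvent set and for conforming discretizations of coercive
forms.

In Section~\ref{sec:examples} we show that the order $\sqrt{k/n}$ is optimal,
and that so is the exponent $1/4$ if \eqref{eq:main} and \eqref{eq:main2} are
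both required. If only \eqref{eq:main} is required, the best exponent lies
between $1/4$ and $1/2$, and we do not determine it. Our theorems are
existence results, and the trial spaces depend on $A$. No algorithm can
produce the matrices in \eqref{eq:main} from finitely many matrix entries of
an arbitrary operator, because pseudospectra cannot be computed from such data
by a single limit \cite{BCHNS}.

The main new tool is a trace inequality for resolvents of matrices. It leads
in Section~\ref{sec:deflation} to a deflation procedure whose total error does
not depend on the size of the matrix. The passage to infinite dimensions in
Section~\ref{sec:enlarge} uses two classical theorems, from \cite{AFV} and
\cite{Voi}. Embedding a normal operator by approximate eigenvectors, and
triangularizing in two directions, are ideas from the qualitative
approximation theory of operators, see \cite{AFV,Her}.

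The following notation is used. Hilbert spaces are complex and separable, and
$\mlin(H)$ is the set of bounded operators on $H$. For a closed subspace $X$
with orthogonal projection $P_X$ and $T\in\mlin(H)$ we write
\[T_X=P_XT|_X,\qquad r(T,X)=\|(I-P_X)TP_X\|.\]
A trial space is a non-zero subspace of finite dimension. The Hilbert--Schmidt
norm is $\|\cdot\|_2$, and $s_m(K)$ is the $m$-th largest singular value of
$K$. The letters $C$ and $c$ denote positive absolute constants whose values
may change. For a closed, densely defined operator $A$ we put
$\gamma_A(z)=\|(A-z)^{-1}\|^{-1}$ on the resolvent set $\varrho(A)$ and
$\gamma_A(z)=0$ on the spectrum, so that
$\sigma_\eps(A)=\set{z\in\C}{\gamma_A(z)<\eps}$. Recall that
\begin{equation}\label{eq:gamma}
  \gamma_A(z)=\min\Bigl\{\inf_{\|x\|=1}\|(A-z)x\|,\
  \inf_{\|x\|=1}\|(A-z)^*x\|\Bigr\}
\end{equation}
and $|\gamma_{A+E}-\gamma_A|\le\|E\|$. In particular $\gamma_A$ has Lipschitz
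constant $1$.

\section{Pseudospectrum enclosures using the backward error}
\label{sec:backward}

In this section we give a sufficient condition for each of the two inclusions
in \eqref{eq:main}. Let $A\in\mlin(H)$. We call a trial space $U$
\emph{$\delta$-exact} for $A$ if there is $E\in\mlin(H)$ with $\|E\|\le\delta$
such that $\varrho(A+E)\subset\varrho(A_U)$ and
\begin{equation}\label{eq:exact}
  (A_U-z)^{-1}=P_U(A+E-z)^{-1}|_U,\qquad z\in\varrho(A+E).
\end{equation}
For right-hand sides in $U$, the Galerkin solution is then the best
approximation to the exact solution of a nearby problem, and the same
perturbation serves for all $z$. The following description is a version of
Sarason's lemma on semi-invariant subspaces \cite{Sar}.

\begin{lemma}\label{lem:sarason}
  A trial space $U$ is $\delta$-exact if and only if there are
  $E\in\mlin(H)$ with $\|E\|\le\delta$, $E_U=0$, and closed subspaces
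  $N\subset M$ with $U=M\ominus N$ that are invariant under all resolvents of
  $A+E$.
\end{lemma}
\begin{proof}
  Write $R(z)=(A+E-z)^{-1}$. Suppose that $E$, $M$, $N$ are given. Expansion
  of $R(z)$ at infinity shows that $M$ and $N$ are invariant under $A+E$. For
  $u\in U$ we have $R(z)u\in M$, and hence
  $u=P_U(A+E-z)R(z)u=(A_U-z)P_UR(z)u$. This is \eqref{eq:exact}.

  Conversely, expansion of \eqref{eq:exact} at infinity gives $E_U=0$. Let $M$
  be the closed span of all $R(z)u$ with $u\in U$. It contains $U$ since
  $-zR(z)u\to u$ as $z\to\infty$. Fix $w\in\varrho(A+E)$. The resolvent
  identity and \eqref{eq:exact} give
  \[R(w)x\in M,\qquad P_UR(w)x=(A_U-w)^{-1}P_Ux\]
  for $x=R(z)u$ with $z\ne w$, and thus for all $x\in M$. So $M$ and
  $N=M\ominus U$ are invariant under $R(w)$.
\end{proof}

Taking $E=-(I-P_U)AP_U$, $M=U$ and $N=\{0\}$, we see that every trial space is
$\|A\|$-exact. Small values of $\delta$ exclude pollution:

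\begin{prop}\label{prop:nopollution}
  If $U$ is $\delta$-exact, then
  \[\gamma_{A_U}\ge\gamma_A-\delta\qquad\text{and}\qquad
  \gamma_{A_U}^2\ge\gamma_A^2-2\delta^2.\]
\end{prop}
\begin{proof}
  The first inequality holds since $\gamma_{A_U}\ge\gamma_{A+E}$. For the
  second, let $\gamma=\gamma_A(z)>\delta$ and take $E$, $M$, $N$ from
  Lemma~\ref{lem:sarason}. For $0\le s\le1$ we have
  $r(A+sE,M)\le(1-s)\delta$, so that unit vectors $x\in M$ satisfy
  \[\|P_M(A+sE-z)x\|^2\ge(\gamma-s\delta)^2-(1-s)^2\delta^2
  \ge(\gamma-\delta)^2.\]
  The operator $(A+sE)_M-z$ is invertible for $s=1$, hence by continuity for
  $s=0$. Therefore $\gamma_{A_M}(z)^2\ge\gamma^2-\delta^2$. The space $U$ is
  invariant under $((A+E)_M)^*$, which gives $r((A_M)^*,U)\le\delta$. Thus
  $\|(A_U-z)^*u\|^2\ge\gamma^2-2\delta^2$ for all unit vectors $u\in U$.
\end{proof}

For the opposite inequality it is enough that $U$ contains suitable
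pseudoeigenvectors. We select them by the method of Bronshtein and Ivanov
\cite{BI} for approximating convex bodies, applied to a variant of the
Davis--Wielandt shell.

\begin{prop}\label{prop:modes}
  Let $\|A\|\le1$ and $k\in\N$. There is a subspace $F$ with $\dim F\le k$
  such that every trial space $U\supset F$ satisfies
  \[\gamma_{A_U}(z)^2\le\gamma_A(z)^2+C\,\frac{1+|z|}{k},\qquad z\in\C.\]
\end{prop}
\begin{proof}
  Both $\gamma_A(z)$ and $\gamma_{A_U}(z)$ lie between $|z|-1$ and $|z|+1$.
  Hence
  \begin{equation}\label{eq:trivial}
    |\gamma_{A_U}(z)^2-\gamma_A(z)^2|\le4(1+|z|)
  \end{equation}
  for every $U$, and we may assume $\ell=\lfloor\sqrt{k/24}\rfloor\ge1$. For
  unit vectors $x$ put
  \[p(x)=\bigl(\Real\iprod{Ax}{x},\ \Imag\iprod{Ax}{x},\
  \min\{\|Ax\|^2,\|A^*x\|^2\}\bigr),\]
  and let $\Sigma\subset[-1,1]^3$ be the closed convex hull of these points.
  Divide the surface of the cube $[-2,2]^3$ into $6\ell^2$ equal squares with
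  centers $b_i$, and let $q_i$ be the point of $\Sigma$ nearest to $b_i$. By
  Carath\'eodory's theorem, $q_i$ lies within $\ell^{-2}$ of a convex
  combination of four points $p(x)$. Let $F$ be the span of these $24\ell^2$
  vectors $x$.

  Given $z$, set $\xi=(2\Real z,2\Imag z,-1)$. Then
  \[\min\{\|(A-z)x\|^2,\|(A-z)^*x\|^2\}=|z|^2-\xi\cdot p(x).\]
  For $x\in U$ this is an upper bound for $\gamma_{A_U}(z)^2$, while
  $\gamma_A(z)^2=|z|^2-\xi\cdot q$ for some $q\in\Sigma$ by \eqref{eq:gamma}.
  Choose $s\ge1$ such that $b=q+s\xi/|\xi|$ is on the surface of the cube, and
  $i$ such that $|b-b_i|^2\le8\ell^{-2}$. For $d=q-q_i$ we have
  $(b_i-q_i)\cdot d\le0$, and so
  \[s\,\xi\cdot d/|\xi|=(b-b_i)\cdot d+(b_i-q_i)\cdot d-|d|^2
  \le\tfrac14|b-b_i|^2\le2\ell^{-2}.\]
  Consequently one of the four vectors belonging to $q_i$ satisfies
  $\xi\cdot p(x)\ge\xi\cdot q-3|\xi|\ell^{-2}$.
\end{proof}

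\section{A dimension-free deflation scheme}\label{sec:deflation}

Our aim in this section is to place a given subspace inside a small, almost
invariant one. We start from a large space and remove approximate eigenvectors
of the adjoint one at a time. To keep their residuals from accumulating we
make them mutually orthogonal. This is made possible by the following
inequality. Its proof uses the classical fact that the area of a rational
curve in a Grassmannian is determined by its degree, which we verify directly
in \eqref{eq:area}.

\begin{lemma}\label{lem:trace}
  Let $B,D\in\C^{m\times m}$, where $\|B\|\le1$ and $D$ is positive definite
  with $\|D\|\le1$. Suppose that for every $z\in\varrho(B)$ at most $k$
  singular values of $(z-B)^{-1}D$ exceed $1$. Then $\tr D\le6\sqrt{km}$.
\end{lemma}
\begin{proof}
  Put
  \[\Phi=(z-B)^{-1}D,\qquad Q=(I+\Phi^*\Phi)^{-1},\qquad
  \Gamma=(z-B)(z-B)^*+D^2.\]
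  The matrix $\Gamma$ is positive definite for all $z\in\C$, and
  $(I+\Phi\Phi^*)^{-1}=(z-B)^*\Gamma^{-1}(z-B)$. Hence
  \[Q=I-D\Gamma^{-1}D\qquad\text{and}\qquad \Phi Q=(z-B)^*\Gamma^{-1}D\]
  extend smoothly to $\C$. We write $\partial,\bar\partial$ for the Wirtinger
  derivatives and use Stokes' formula
  $\int_{|z|<R}\bar\partial f=\frac1{2\mathrm i}\oint_{|z|=R}f\,dz$, where the
  left-hand side is an area integral.

  Let $\kappa=\bar\partial\partial\log\det\Gamma$. On $\varrho(B)$ we have
  $\det\Gamma=|\det(z-B)|^2\det(I+\Phi^*\Phi)$ and
  $\bar\partial Q=-Q\Phi'^*\Phi Q$. It follows that
  \[\kappa=\bar\partial\tr(Q\Phi^*\Phi')
  =\tr\bigl(Q\Phi'^*(I+\Phi\Phi^*)^{-1}\Phi'\bigr)\ge0.\]
  Since $\partial\log\det\Gamma=\tr(\Gamma^{-1}(z-B)^*)=m/z+O(|z|^{-2})$ at
  infinity,
  \begin{equation}\label{eq:area}
    \int_\C\kappa=\pi m.
  \end{equation}

  Next we cut off the poles of $\Phi$. Choose a smooth function
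  $\chi:\R\to\R$ with $\chi(0)=0$, $\chi=1$ on $[1/2,\infty)$ and
  $|\chi'|\le3/\sqrt2$. Write $\chi(q)=q\psi(q)$ with smooth $\psi$. Then
  $\Psi=\Phi\chi(Q)=\Phi Q\psi(Q)$ is continuously differentiable on $\C$. For
  $|z|\ge2$ we have $\|\Phi\|\le1$, so $\Psi=\Phi$ there. As
  $\Phi=D/z+O(|z|^{-2})$, Stokes' formula yields
  \begin{equation}\label{eq:residue}
    \int_{|z|<2}\bar\partial\Psi=\pi D.
  \end{equation}

  Fix $z\in\varrho(B)$ and a singular value decomposition $\Phi v_i=s_iu_i$.
  With $q_i=(1+s_i^2)^{-1}$ and $t_{ij}=\iprod{\Phi'v_j}{u_i}$ we have
  $\kappa=\sum_{i,j}q_iq_j|t_{ij}|^2$. In an eigenbasis of $Q$, the derivative
  of $\chi(Q)$ is obtained from that of $Q$ by entrywise multiplication with
  the divided differences $\chi[q_i,q_j]$, see \cite[Theorem~V.3.3]{Bha}.
  Therefore
  \[\iprod{(\bar\partial\Psi)v_j}{u_i}
  =-\chi[q_i,q_j]\,s_is_jq_iq_j\,\overline{t_{ji}}.\]
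  From $s_i^2q_i\le1$ we get $\|\bar\partial\Psi\|_2^2\le\frac92\kappa$.
  Moreover, the entry vanishes if $s_i\le1$ and $s_j\le1$. All non-zero
  entries thus lie in the union of $k$ rows and $k$ columns, and
  $\bar\partial\Psi$ has rank at most $2k$. Hence
  $|\tr\bar\partial\Psi|\le3\sqrt{k\kappa}$. Now \eqref{eq:residue}, the
  Cauchy--Schwarz inequality and \eqref{eq:area} give
  $\pi\tr D\le3\sqrt k\,\sqrt{4\pi}\,\sqrt{\pi m}$.
\end{proof}

\begin{lemma}\label{lem:vector}
  Let $B\in\C^{m\times m}$ with $\|B\|\le1$, and let $F,G\subset\C^m$ be
  subspaces with $\dim F\le k$ and $\dim G\le m/2$. If
  $12\sqrt{k/m}<\delta\le1$, then there are $z\in\C$ and a unit vector
  $y\perp F$ such that
  \[(B-z)y\perp G\qquad\text{and}\qquad\|(B-z)y\|\le\delta.\]
\end{lemma}
\begin{proof}
  For $0<\eta<1$ let $D=\delta(I-P_G+\eta P_G)$. Then
  $\tr D\ge\delta m/2>6\sqrt{km}$. By Lemma~\ref{lem:trace} there are $z$ and
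  a subspace of dimension $k+1$ on which $\|(z-B)^{-1}Dv\|\ge\|v\|$. Its image
  under $(z-B)^{-1}D$ contains a unit vector $y\perp F$. So $(z-B)y=Dv$ with
  $\|v\|\le1$, and in particular $|z|\le2$. Let $\eta\to0$ along a sequence
  for which $z$, $y$ and $v$ converge.
\end{proof}

An operator $T\in\mlin(H)$ is \emph{quasitriangular} \cite{Hal} if every
finite-dimensional subspace is contained in finite-dimensional subspaces $X$
with arbitrarily small $r(T,X)$. This includes all operators on
finite-dimensional spaces. For normal operators, a bound of the following type
is obtained by cutting the spectrum into small squares, as in the work of Berg
\cite{Ber}.

\begin{prop}\label{prop:deflation}
  Let $T$ be quasitriangular and let $F$ be a subspace with
  $\dim F\le k\le n$, where $k,n\in\N$. Then there is a subspace $U\supset F$
  with
  \[\dim U\le n\qquad\text{and}\qquad r(T,U)\le21\|T\|\sqrt{k/n}.\]
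\end{prop}
\begin{proof}
  We may assume $\|T\|=1$, and also $n\ge144k$, since otherwise $U=F$ will do.
  Put $n_0=n$, $n_{j+1}=\lceil3n_j/2\rceil$ and $\delta_j=12\sqrt{k/n_j}$. We
  claim that every subspace $Z\supset F$ with $\dim Z\le n_{j+1}$ has a
  subspace $Z'\supset F$ with
  \[\dim Z'\le n_j\qquad\text{and}\qquad
  \|P_{Z\ominus Z'}TP_{Z'}\|\le\delta_j.\]

  Suppose that $p=\dim Z-n_j$ is positive, and let $Z_1=Z$. We construct
  vectors $y_i,d_i\in Z_i$ and spaces $Z_{i+1}=Z_i\ominus\C y_i$ for
  $i=1,\dots,p$. In step $i$ we have $\dim Z_i>n_j$, while
  $G=P_{Z_i}\spn\{d_1,\dots,d_{i-1}\}$ has dimension at most $p-1\le n_j/2$.
  Lemma~\ref{lem:vector}, applied to $(T^*)_{Z_i}$, provides $z_i\in\C$ and a
  unit vector $y_i\in Z_i\ominus F$ such that $d_i=P_{Z_i}(T^*-z_i)y_i$ is
  orthogonal to $G$ and $\|d_i\|\le\delta_j$. Because $d_i\in Z_i$, it is
  orthogonal to $d_1,\dots,d_{i-1}$. So the linear map $y_i\mapsto d_i$ has
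  norm at most $\delta_j$. For $Z'=Z_{p+1}$ we have $P_{Z'}T^*y_i=P_{Z'}d_i$,
  and the claim follows by taking adjoints.

  Now choose a finite-dimensional $X\supset F$ with $r(T,X)^2\le9k/n$, and $J$
  with $\dim X\le n_J$. The claim yields a chain
  $X=X_J\supset\dots\supset X_0\supset F$ with $\dim X_j\le n_j$. For a unit
  vector $x\in U:=X_0$ we obtain
  \begin{align*}
    \|(I-P_U)Tx\|^2
    &=\|(I-P_X)Tx\|^2+\sum_{j<J}\|P_{X_{j+1}\ominus X_j}Tx\|^2\\
    &\le\frac kn\Bigl(9+144\sum_{j\ge0}(2/3)^j\Bigr)=441\,\frac kn.\qedhere
  \end{align*}
\end{proof}

\section{Removal of pollution from a given trial space}\label{sec:enlarge}

In general neither $A$ nor $A^*$ is quasitriangular. In this section we split
$A$ into two parts to which Proposition~\ref{prop:deflation} applies from
opposite sides. We use the following two theorems.
\begin{itemize}
\item (Apostol, Foia\c s, Voiculescu \cite{AFV}) An operator $T\in\mlin(H)$ is
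  quasitriangular if and only if there is no $z\in\C$ for which $T-z$ is
  semi-Fredholm with negative index.
\item (Voiculescu \cite{Voi}) Every bounded normal operator is the sum of an
  operator that is diagonal in some orthonormal basis and an operator of
  arbitrarily small Hilbert--Schmidt norm.
\end{itemize}
An operator is \emph{upper semi-Fredholm} if it has closed range and
finite-dimensional kernel or, equivalently, if it is bounded below on some
closed subspace of finite codimension.

\begin{lemma}\label{lem:split}
  Let $A\in\mlin(H)$ and $\eta>0$. There is an orthogonal decomposition
  $H=H_-\oplus H_+$ such that $A_\pm=A_{H_\pm}$ and $K_0=P_{H_+}A|_{H_-}$ have
  the following properties:
  \begin{enumerate}
  \item $\|K_0\|_2\le\eta$;
  \item if $A-z$ is Fredholm of index zero, then so is $A_--z$;
  \item if $A_+-z$ is upper semi-Fredholm, then so is $A-z$;
  \item $T_+=A_+$ and $T_-=A_-^*$ are quasitriangular.
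  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\Omega$ be the bounded open set of those $z$ for which $A-z$ is
  semi-Fredholm with negative index. If $\Omega=\varnothing$, take
  $H_-=\{0\}$. Otherwise let $(\varphi_j)$ be a sequence of holomorphic
  covering maps from the unit disc onto components of $\Omega$, in which every
  component occurs infinitely often. By path lifting, the radial limits of
  $\varphi_j$ lie in $\partial\Omega$. Let $R$ be the direct sum of the
  operators of multiplication by $\varphi_j$ on
  $\mathcal K=\bigoplus_jL^2(\mathbb T)$. It is normal with
  $\sigma(R)\subset\partial\Omega$, and it leaves the sum of Hardy spaces
  $\mathcal H=\bigoplus_jH^2(\mathbb T)$ invariant. For $S=R|_{\mathcal H}$,
  the operator $S-z$ is always injective, and it is invertible for
  $z\notin\overline\Omega$.

  By Voiculescu's theorem there are an orthonormal basis $(b_i)$ of
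  $\mathcal K$ and numbers $\lambda_i$ with
  $\sum\|(R-\lambda_i)b_i\|^2\le(\eta/3)^2$. We move each $\lambda_i$ to a
  nearest point of $\sigma(R)$, which at most doubles $\|(R-\lambda_i)b_i\|$
  since $R$ is normal. Now $\lambda_i\in\partial\Omega$, so by stability of
  the index $A-\lambda_i$ is not semi-Fredholm. We can therefore choose
  successively orthonormal vectors $u_i\in H$ with
  $\sum\|(A-\lambda_i)u_i\|^2\le(\eta/3)^2$. The isometry $J:b_i\mapsto u_i$
  satisfies $\|AJ-JR\|_2\le\eta$.

  Put $H_-=J\mathcal H$. Then (a) holds, and $A_-$ is unitarily equivalent to
  a compact perturbation of $S$. Hence $A_--z$ never has positive index, so
  that $A_-^*$ is quasitriangular. Also $A_--z$ is Fredholm of index zero for
  $z\notin\overline\Omega$, which gives (b).

  Let $z\in\Omega$ and let $\varphi_j$ take the value $z$. Then
  $(\varphi_j-z)^{-1}$ belongs to $L^\infty(\mathbb T)$ but not to
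  $H^2(\mathbb T)$. Its normalized component $g_j$ orthogonal to
  $H^2(\mathbb T)$ satisfies $(\varphi_j-z)g_j\in H^2(\mathbb T)$. Placing
  $g_j$ in the $j$-th summand, we obtain infinitely many orthonormal vectors
  $Jg_j\in H_+$ with
  \[(A_+-z)Jg_j=P_{H_+}(AJ-JR)g_j\to0.\]
  So the open set of those $z$ for which $A_+-z$ is upper semi-Fredholm does
  not meet $\Omega$, and hence does not meet $\overline\Omega$. For such $z$
  the operator $A-z$ is a compact perturbation of a block triangular operator
  with diagonal entries $A_--z$ and $A_+-z$, the first being Fredholm of index
  zero. Thus $A-z$ is upper semi-Fredholm with the same index as $A_+-z$. This
  proves (c). Since $z\notin\Omega$, the index is non-negative, and so $A_+$
  is quasitriangular.
\end{proof}

\begin{lemma}\label{lem:assemble}
  In the situation of Lemma~\ref{lem:split}, a trial space $U=U_-\oplus U_+$
  with $U_\pm\subset H_\pm$ is $(\alpha_+^2+\alpha_-^2)^{1/2}$-exact, where
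  \[\alpha_+=r(T_+,U_+)+\|(I-P_{U_+})K_0\|,\qquad
  \alpha_-=r(T_-,U_-)+\|(I-P_{U_-})K_0^*\|.\]
\end{lemma}
\begin{proof}
  Set $M=H_-\oplus U_+$, $N=H_-\ominus U_-$ and
  \[E=-(I-P_M)AP_M-P_UAP_N.\]
  The two terms are compact, have orthogonal ranges, and have norms at most
  $\alpha_+$ and $\alpha_-$. Moreover $E_U=0$, and $M$ and $N$ are invariant
  under $A+E$. Let $z\in\varrho(A+E)$. Then $A-z$, and hence $A_--z$, is
  Fredholm of index zero. The spaces $M$ and $N$ differ from $H_-$ by finitely
  many dimensions, so the restrictions of $A+E-z$ to $M$ and $N$ are Fredholm
  of index zero as well. Being injective, they are bijective. Thus $M$ and $N$
  are invariant under $(A+E-z)^{-1}$, and Lemma~\ref{lem:sarason} applies.
\end{proof}

We arrive at the first main result.

\begin{theo}\label{theo:enlarge}
  Let $A\in\mlin(H)$, let $F$ be a trial space with $\dim F\le k\le n$, and
  put $\delta=43\|A\|\sqrt{k/n}$. Then there is a $\delta$-exact trial space
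  $U\supset F$ with $\dim U\le n$. In particular
  \[\sigma_\eps(A_U)\subset\sigma_{\eps+\delta}(A)
  \qquad\text{for all }\eps>0.\]
\end{theo}
\begin{proof}
  Let $\|A\|=1$. If $\delta\ge1$, take $U=F$. Otherwise $n>43^2k$, so that
  $\lfloor n/2\rfloor\ge0.49n$. Take the decomposition of
  Lemma~\ref{lem:split}. By Proposition~\ref{prop:deflation} there are
  subspaces $U_\pm\supset P_{H_\pm}F$ of $H_\pm$ with $\dim U_\pm\le n/2$ and
  $r(T_\pm,U_\pm)\le30\sqrt{k/n}$. According to Lemma~\ref{lem:assemble},
  their sum is $\sqrt2(30\sqrt{k/n}+\eta)$-exact. As $30\sqrt2<43$, it
  suffices to choose $\eta$ small.
\end{proof}

\section{A convergent finite section scheme}\label{sec:basis}

Theorem~\ref{theo:enlarge}, applied to the space from
Proposition~\ref{prop:modes} with $k\approx\sqrt n$, gives \eqref{eq:main} for
each single $n$. In this section we obtain the same rate for all sections with
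respect to one basis. Repeated use of Theorem~\ref{theo:enlarge} would lose
the rate, since each space would have to serve as $F$ for the next one.
Instead we deflate downwards through all scales and pass to a limit. The
required compactness comes from finite-dimensional invariant subspaces of a
perturbed operator.

\begin{lemma}\label{lem:triangular}
  Let $T$ be quasitriangular with $\|T\|\le1$, and let $g_1,g_2,\ldots\in H$.
  There are an operator $K$ with $s_m(K)\le Cm^{-1/2}$ for all $m$ and an
  increasing sequence of finite-dimensional invariant subspaces of $T-K$ whose
  union contains all $g_j$.
\end{lemma}
\begin{proof}
  For finite-dimensional $X\subset Y$ we have
  $r(T_{X^\perp},Y\ominus X)\le r(T,Y)$, so $T_{X^\perp}$ is quasitriangular.
  Starting from $X_0=\{0\}$, we apply Proposition~\ref{prop:deflation} with
  $k=1$ and $n=2^j$ on $X_{j-1}^\perp$. This gives spaces
  $X_j=X_{j-1}\oplus Y_j$ containing $g_j$ such that $K_j=(I-P_{X_j})TP_{Y_j}$
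  has rank at most $2^j$ and norm at most $21\cdot2^{-j/2}$. The sum
  $K=\sum_jK_j$ satisfies the stated bound, and $(T-K)Y_j\subset X_j$.
\end{proof}

For closed subspaces $X\subset Y\subset Z$ we shall use the inequality
\begin{equation}\label{eq:three}
  r(T,Y)\le r(T,X)+r(T_{Z\ominus X},Y\ominus X)+r(T,Z).
\end{equation}
It holds because $(I-P_Y)TP_Y$ is the sum of $(I-P_Y)TP_X$,
$P_{Z\ominus Y}TP_{Y\ominus X}$ and $(I-P_Z)TP_{Y\ominus X}$.

\begin{lemma}\label{lem:nested}
  Let $M_1\subset M_2\subset\cdots$ be finite-dimensional invariant subspaces
  of $T\in\mlin(H)$, and let $F_l\subset M_l$ be subspaces with
  $\dim F_l\le16^l$. Then there are subspaces $X_1\subset X_2\subset\cdots$
  with
  \[F_l\subset X_l\subset M_l,\qquad\dim X_l\le2\cdot256^l,\qquad
  r(T,X_l)\le56\|T\|4^{-l}.\]
\end{lemma}
\begin{proof}
  Let $\|T\|=1$ and fix $L\in\N$. Put $X_{i,L+1}=M_i$ and $X_{0,l}=\{0\}$. For
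  $l=L,L-1,\dots,1$, and for each $l$ in the order $i=1,\dots,l$, we choose
  $X_{i,l}$ with
  \[X_{i-1,l}+F_i\subset X_{i,l}\subset X_{i,l+1}\]
  as follows. By the earlier steps, $X_{i,l+1}$ contains $F_i$ and
  $X_{i-1,l+1}\supset X_{i-1,l}$. Apply Proposition~\ref{prop:deflation} to
  the compression of $T$ to $X_{i,l+1}\ominus X_{i-1,l}$ and to the projection
  of $F_i$ onto this space, with $k=16^i$ and $n=4^i64^l$. Let $X_{i,l}$ be
  the sum of the resulting space and $X_{i-1,l}$. Then \eqref{eq:three} gives
  \[r(T,X_{i,l})\le r(T,X_{i-1,l})+21\cdot2^i8^{-l}+r(T,X_{i,l+1}).\]
  Since $28+21+7=56$, induction shows $r(T,X_{i,l})\le56\cdot2^i8^{-l}$.
  Furthermore $\dim X_{l,l}\le\sum_{i\le l}4^i64^l\le2\cdot256^l$ and
  $X_{l,l}\subset X_{l,l+1}\subset X_{l+1,l+1}$. So the spaces $X_{l,l}$ have
  all required properties for $l\le L$.

  Each $M_l$ has finite dimension. Hence there is a sequence $L\to\infty$
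  along which the projections onto $X_{l,l}$ converge in norm for every $l$.
  All properties pass to the limit.
\end{proof}

We can now prove the second main result.

\begin{theo}\label{theo:basis}
  There is an absolute constant $C_0$ with the following property. Let
  $\dim H=\infty$ and $A\in\mlin(H)$ with $\|A\|\le1$, and put
  $\delta_n=C_0n^{-1/4}$. Then $H$ has an orthonormal basis $(e_n)$ such that
  $U_n=\spn\{e_1,\dots,e_n\}$ and $A_n=A_{U_n}$ satisfy:
  \begin{enumerate}
  \item $U_n$ is $\delta_n$-exact for every $n$;
  \item for all $n\in\N$ and $z\in\C$,
    \[|\gamma_{A_n}(z)-\gamma_A(z)|\le\delta_n,\qquad
    |\gamma_{A_n}(z)^2-\gamma_A(z)^2|\le(1+|z|)\delta_n^2,\]
    and in particular the inclusions \eqref{eq:main} hold for all $\eps>0$;
  \item $\sigma(A_n)\to\sigma(A)$ in the Hausdorff metric.
  \end{enumerate}
\end{theo}
\begin{proof}
  \emph{Step 1: the vectors to be retained.}
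  Take the decomposition of Lemma~\ref{lem:split} with $\eta=1$, so that
  $s_m(K_0)\le m^{-1/2}$. Let $(\lambda_j)$ be a dense sequence in
  $\sigma(A)$. Choose $v_j\ne0$ with $(A-\lambda_j)v_j=0$ or
  $(A-\lambda_j)^*v_j=0$ if possible, and put $v_j=0$ otherwise. If $v_j=0$,
  then the range of $A-\lambda_j$ is not closed, and by
  Lemma~\ref{lem:split}(c) the operator $A_+-\lambda_j$ is not upper
  semi-Fredholm.

  Let $G_l$ be spanned by $v_1,\dots,v_l$, the first $l$ members of a fixed
  dense sequence in $H$, and the space of Proposition~\ref{prop:modes} for
  $k=16^l/4$. Then $\dim G_l\le16^l/2$. Lemma~\ref{lem:triangular}, applied to
  $T_\pm$, gives operators $K_\pm$ and increasing unions $\cM_\pm$ of
  finite-dimensional invariant subspaces of $T_\pm-K_\pm$ such that $\cM_\pm$
  contains every $P_{H_\pm}G_l$. In particular $\cM_\pm$ is dense in $H_\pm$.
  Hence each of $K_+$, $K_0$, $K_-$, $K_0^*$ lies within $C4^{-l}$ of an
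  operator of rank at most $16^l/8$, with range in $\cM_+$ for the first two
  and in $\cM_-$ for the last two. Adding these ranges to $P_{H_\pm}G_l$, we
  obtain spaces $G_l^\pm\subset\cM_\pm$ of dimension at most
  $\frac34\cdot16^l$ with
  \begin{equation}\label{eq:tails}
    \|(I-P_{G_l^\pm})K_\pm\|+\|(I-P_{G_l^+})K_0\|+\|(I-P_{G_l^-})K_0^*\|
    \le C4^{-l}.
  \end{equation}

  \emph{Step 2: a chain with gaps.}
  Starting from $W_0=M_0^\pm=\{0\}$, we define recursively $F_l^-=G_l^-$ and
  $F_l^+=G_l^++W_{l-1}$, and choose finite-dimensional invariant subspaces
  $M_l^\pm\subset\cM_\pm$ of $T_\pm-K_\pm$ containing $F_l^\pm+M_{l-1}^\pm$.
  Then, successively for all $j\le l$ with $v_j=0$, we choose unit vectors
  $w_{l,j}\in\cM_+$ such that
  \begin{equation}\label{eq:decouple}
    \|(A_+-\lambda_j)w_{l,j}\|\le4^{-l}/l,\qquad w_{l,j}\perp Y+AY+A^*Y,
  \end{equation}
  where $Y$ is the span of $M_l^-$, $M_l^+$ and the vectors $w_{l,i}$ with
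  $i<j$. This is possible because $A_+-\lambda_j$ is not upper semi-Fredholm,
  and because a dense subspace meets each closed subspace of finite
  codimension in a dense subspace of the latter. Let $W_l$ be the span of the
  $w_{l,j}$.

  We have $\dim F_l^\pm\le16^l$ and $\|T_\pm-K_\pm\|\le C$. So
  Lemma~\ref{lem:nested} yields increasing spaces $X_l^\pm$ with
  $F_l^\pm\subset X_l^\pm\subset M_l^\pm$. Put $Z_l^-=X_l^-$,
  $Z_l^+=X_l^+\oplus W_l$ and $Z_l=Z_l^-\oplus Z_l^+$. Then
  $Z_l^\pm\subset X_{l+1}^\pm$ and $\dim Z_l\le C\,256^l$. In view of
  \eqref{eq:tails} and \eqref{eq:decouple},
  \begin{equation}\label{eq:res}
    r(T_\pm,X_l^\pm)+r(T_\pm,Z_l^\pm)\le C4^{-l}.
  \end{equation}

  \emph{Step 3: filling the gaps.}
  Begin with any orthonormal basis of $Z_1$. To extend a basis of $Z_l$ to one
  of $Z_{l+1}$, first append the vectors $w_{l+1,j}$. Then, for each sign,
  append an orthonormal basis of $X_{l+1}^\pm\ominus Z_l^\pm$ in which the
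  compression of $T_\pm$ to this space is upper triangular. Since
  $G_l\subset Z_l$, the result is an orthonormal basis $(e_n)$ of $H$.

  Let $Z_l\subset U_n\subset Z_{l+1}$. Then $4^{-l}\le Cn^{-1/4}$, and
  $U_n=Y_-\oplus Y_+\oplus W'$, where $W'$ is spanned by some of the
  $w_{l+1,j}$ and $Z_l^\pm\subset Y_\pm\subset X_{l+1}^\pm$. For this triple
  of spaces the middle term in \eqref{eq:three} vanishes. Thus \eqref{eq:res}
  and \eqref{eq:decouple} give
  \[r(T_-,Y_-)+r(T_+,Y_+\oplus W')\le C4^{-l}.\]
  Now (a) follows from Lemma~\ref{lem:assemble} and \eqref{eq:tails}. The
  second estimate in (b) follows from Propositions~\ref{prop:nopollution}
  and~\ref{prop:modes}. The remaining indices $n<\dim Z_1$ are bounded by an
  absolute constant. They are covered by \eqref{eq:trivial} and the fact that
  every trial space is $1$-exact. The first estimate in (b) is a consequence
  of the second, after enlarging $C_0$: for $|z|\le2$ take square roots, and
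  for $|z|\ge2$ divide by $\gamma_A(z)+\gamma_{A_n}(z)\ge(1+|z|)/3$.

  \emph{Step 4: the spectra.}
  By (b), $\sigma(A_n)$ is contained in the compact set
  $\set{z}{\gamma_A(z)\le\delta_n}$, and these sets decrease to $\sigma(A)$.
  Conversely let $Z_l\subset U_n\subset Z_{l+1}$ and $j\le l$. If $v_j\ne0$,
  then $\lambda_j\in\sigma(A_n)$ because $v_j\in U_n$. Suppose that $v_j=0$.
  Either $U_n=Z_l\oplus W'$ or $U_n\supset W_{l+1}$. By \eqref{eq:decouple},
  $w_{l,j}$ in the first case and $w_{l+1,j}$ in the second is an eigenvector
  of $A_n$, with an eigenvalue within $4^{-l}$ of $\lambda_j$. As $l\to\infty$
  with $n$ and the $\lambda_j$ are dense in the compact set $\sigma(A)$, we
  obtain (c).
\end{proof}

As a consequence, the numerical range enclosure of \cite{FJVWZ} holds in this
basis for every $n$, with radii computed from the matrix alone. Below, $W(T)$
is the numerical range of $T$. For $S\subset\C$ we write $B_\rho(S)$ for the
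open $\rho$-neighborhood of $S$, and $S^{-1}$ for the set of reciprocals of
its non-zero elements.

\begin{coroll}
  In the situation of Theorem~\ref{theo:basis} the following hold.
  \begin{enumerate}
  \item The sets $\sigma_{2\delta_n}(A_n)$ contain $\sigma(A)$ and converge to
    it in the Hausdorff distance.
  \item For $z\in\varrho(A)$ the matrix $A_n-z$ is invertible as soon as
    $\delta_n<\gamma_A(z)$, and $(A_n-z)^{-1}P_{U_n}\to(A-z)^{-1}$ strongly.
  \item Let $\eps>0$, $\eps_n=\eps+\delta_n$ and
    $S=\set{s\in\C}{\gamma_{A_n}(s)>\eps_n}$. Then
    \[\sigma_\eps(A)\subset\bigcap_{s\in S}
    \Bigl[\bigl(B_{\rho_s}(W((A_n-s)^{-1}))\bigr)^{-1}+s\Bigr],\qquad
    \rho_s=\frac{\eps_n}{\gamma_{A_n}(s)(\gamma_{A_n}(s)-\eps_n)}.\]
  \end{enumerate}
\end{coroll}
\begin{proof}
  Part (a) follows from
  $\sigma(A)\subset\sigma_{2\delta_n}(A_n)\subset\sigma_{3\delta_n}(A)$, and
  (b) from \eqref{eq:exact}. By \cite[Theorem~2.2]{FJVWZ}, applied to $A_n$
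  and a single shift, each set in the intersection in (c) contains
  $\sigma_{\eps_n}(A_n)$, and hence $\sigma_\eps(A)$.
\end{proof}

\section{Discretization of unbounded operators}\label{sec:unbounded}

In this section $A$ is closed and densely defined with non-empty resolvent
set. After shifting and scaling we assume $0\in\varrho(A)$ and
$\|A^{-1}\|\le1$. As in \cite{FJVWZ}, invertible operators $A_n$ on trial
spaces $U_n$ \emph{approximate $A$ strongly} if $P_{U_n}\to I$ and
$A_n^{-1}P_{U_n}\to A^{-1}$ strongly. We look for such approximations with
$\dim U_n\le n$ and
\begin{equation}\label{eq:local}
  \bigl|\min\{\gamma_{A_n}(z),L\}-\min\{\gamma_A(z),L\}\bigr|\le C_Ln^{-1/4}
  \qquad\text{for } L\ge1,\ |z|\le L.
\end{equation}
This gives the inclusions \eqref{eq:main} inside the disc $|z|\le L$, with
$\delta_n=C_Ln^{-1/4}$, whenever $\eps+\delta_n\le L$. The left-hand side of
\eqref{eq:local} is at most $L$, so only large $n$ need to be considered.

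We use the following vectors. Let $k=\lceil\sqrt n\rceil$. Choose a set
$\Lambda_n\subset\C$ of at most $k$ points such that
$\dist(z,\Lambda_n)\le C_Ln^{-1/4}$ for all $L$ and $|z|\le L$, for instance
the image under $w\mapsto w/(1-|w|)$ of a square grid in the unit disc. By
\eqref{eq:gamma}, for each $\zeta\in\Lambda_n$ there is a unit vector
$u_\zeta$ such that
\begin{equation}\label{eq:modes}
  \|(A-\zeta)u_\zeta\|\le\gamma_A(\zeta)+n^{-1}\quad\text{or}\quad
  \|(A-\zeta)^*u_\zeta\|\le\gamma_A(\zeta)+n^{-1}.
\end{equation}

\begin{theo}\label{theo:closed}
  There is a strong approximation of $A$ with $\dim U_n\le n$ that satisfies
  \eqref{eq:local}, where $C_L$ depends only on $L$.
\end{theo}
\begin{proof}
  For a bounded operator $T$, let $g_T(z)\in[0,\infty]$ be the infimum of
  $\|G\|$ over all $G$ for which $I-(z+G)T$ is not invertible. If $I-zT$ is
  invertible, then the factorization
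  $I-(z+G)T=(I-GT(I-zT)^{-1})(I-zT)$ shows that
  $g_T(z)=\|T(I-zT)^{-1}\|^{-1}$. In particular $g_{A^{-1}}=\gamma_A$. We
  claim that
  \begin{equation}\label{eq:lip}
    \bigl|\min\{g_T(z),L\}-\min\{g_{T'}(z),L\}\bigr|\le8L^2\|T-T'\|,
    \qquad|z|\le L.
  \end{equation}
  Indeed, let $\Delta=T-T'$, where we may assume $4L\|\Delta\|\le1$. For
  $Z=z+G$ with $\|G\|\le L$ and $Z'=(I-Z\Delta)^{-1}Z$ we have
  $I-ZT=(I-Z\Delta)(I-Z'T')$ and $\|Z'-Z\|\le8L^2\|\Delta\|$. By symmetry this
  proves \eqref{eq:lip}.

  Now let $T=A^{-1}$. Let $F$ be spanned by the first $k$ members of a fixed
  dense sequence in $H$, the vectors $u_\zeta$, and the vectors $Au_\zeta$ or
  $A^*u_\zeta$, according to the case in \eqref{eq:modes}. By
  Theorem~\ref{theo:enlarge} there is $U=U_n\supset F$ of dimension at most
  $n$ which is $Cn^{-1/4}$-exact for $T$. Let $T'=T+E$ be the corresponding
  perturbation. Whenever $I-zT'$ is invertible, \eqref{eq:exact} and $E_U=0$
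  give
  \[T_U(I-zT_U)^{-1}=P_UT'(I-zT')^{-1}|_U.\]
  Hence $g_{T_U}\ge g_{T'}$. In the first case of \eqref{eq:modes}, the vector
  $x=Au_\zeta\in U$ satisfies $T_Ux=u_\zeta$ and
  $(I-\zeta T_U)x=(A-\zeta)u_\zeta$. Therefore
  $g_{T_U}(\zeta)\le\gamma_A(\zeta)+n^{-1}$. In the second case the same
  follows by passing to adjoints.

  Choose $0<\eta\le n^{-1}$ such that $T_U+\eta$ is invertible, and put
  $A_n=(T_U+\eta)^{-1}$. These operators approximate $A$ strongly. The two
  bounds on $g_{T_U}$, together with \eqref{eq:lip} and the Lipschitz
  continuity of $\gamma_A$ and $\gamma_{A_n}$, yield \eqref{eq:local}.
\end{proof}

\begin{remark}
  In this generality one cannot insist on Galerkin matrices of $A$ itself. A
  maximal symmetric operator that is not self-adjoint has a half-plane as its
  spectrum, but all its Galerkin matrices are Hermitian.
\end{remark}

For operators given by forms, conforming Galerkin matrices do suffice. Let $V$
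be a Hilbert space densely embedded in $H$, and let $a$ be a sesquilinear form
on $V$, normalized so that
\begin{equation}\label{eq:form}
  \|x\|^2\le\|x\|_V^2\le\Real a(x,x),\qquad
  |a(x,y)|\le\beta\|x\|_V\|y\|_V.
\end{equation}
Let $A$ be the associated operator in $H$. Then
$\mdef(A),\mdef(A^*)\subset V$ and $\|A^{-1}x\|_V\le\|x\|$. The embedding need
not be compact. Up to shifting and scaling, this covers uniformly elliptic
operators in divergence form with bounded measurable coefficients and
Dirichlet conditions on arbitrary open sets, as well as the Hain--L\"ust
operator considered in \cite{FJVWZ}.

\begin{theo}\label{theo:form}
  Assume \eqref{eq:form}. There are trial spaces $U_n\subset V$ with
  $\dim U_n\le n$ such that the operators $A_n$ defined by
  $\iprod{A_nx}{y}=a(x,y)$ for $x,y\in U_n$ approximate $A$ strongly and
  satisfy \eqref{eq:local}. Here $U_n$ carries the norm of $H$, and $C_L$
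  depends only on $L$ and $\beta$.
\end{theo}
\begin{proof}
  The operator $T=A^{-1}|_V$ is a contraction on $V$ with
  $a(Tx,y)=\iprod xy$. Define $J\in\mlin(V)$ by $a(x,y)=\iprod{x}{Jy}_V$. Let
  $F$ be spanned by the $u_\zeta$ and the first $k$ members of a fixed dense
  sequence in $V$. Apply Theorem~\ref{theo:enlarge} and
  Lemma~\ref{lem:sarason} in the space $V$ to $T$ and $F+JF$. We obtain
  $T'=T+E$ with $\|E\|_{\mlin(V)}\le\delta=Cn^{-1/4}$, and closed subspaces
  $N\subset M$ of $V$, invariant under $T'$ and its resolvents, such that
  $\dim M/N\le n$, $F\subset M$ and $a(N,F)=\{0\}$. Put
  \[U_n=\set{u\in M}{a(x,u)=0\text{ for all }x\in N}.\]
  By the Lax--Milgram lemma, $M$ is the direct sum of $N$ and $U_n$. So
  $\dim U_n\le n$ and $F\subset U_n$. C\'ea's lemma gives strong
  approximation. From \eqref{eq:modes} we get
  $\gamma_{A_n}(\zeta)\le\gamma_A(\zeta)+n^{-1}$ on $\Lambda_n$, which proves
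  one half of \eqref{eq:local}.

  For the other half let $|z|\le L$, $t=\gamma_{A_n}(z)\le L$ and
  $z\in\varrho(A)$. We have to show $\gamma_A(z)\le t+C_L\delta$ when $\delta$
  is small in terms of $L$ and $\beta$. From $(I-zT)^{-1}=I+z(A-z)^{-1}$ and
  $(A-z)^{-1}=A^{-1}(I+z(A-z)^{-1})$ we see that
  \[\|(I-zT)^{-1}\|_{\mlin(V)}\le1+L+L^2/\gamma_A(z).\]
  If $I-zT'$ is not invertible, this norm is at least $1/(L\delta)$, and so
  $\gamma_A(z)\le2L^3\delta$.

  Suppose then that $I-zT'$ is invertible. Take singular vectors $u,f\in U_n$
  with $\|u\|=\|f\|=1$, $(A_n-z)u=tf$ and $(A_n-z)^*f=tu$. By \eqref{eq:form}
  both have $V$-norm at most $\sqrt{2L}$. Decompose
  \[u-T'(zu+tf)=w_0+w_1,\qquad w_0\in N,\quad w_1\in U_n.\]
  For $v\in U_n$ we find $a(w_1,v)=-a(E(zu+tf),v)$, and hence
  $\|w_1\|_V\le C_L\delta$. The vector $x=u-(I-zT')^{-1}w_0$ satisfies
  \[x-u\in N\qquad\text{and}\qquad x=T'(zx+tf)+w_1.\]
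  Let $y=A^{-1}(zx+tf)$. Then $\|y\|_V\le L(1+\|x\|)$ and
  $\|x-y\|_V\le C_L\delta(1+\|x\|_V)$, so that $\|x\|_V\le C_L(1+\|x\|)$ for
  small $\delta$. Since $T'(x-u)\in N$,
  \[0=a(T'(x-u),u)=\iprod xu-1+a(E(x-u),u).\]
  It follows that $\|x\|\ge1-C_L\delta$. Consequently
  $\|x-y\|\le C_L\delta\|y\|$ and $\|y\|\ge1-C_L\delta$. Finally
  $(A-z)y=tf+z(x-y)$, and therefore
  $\gamma_A(z)\le\|(A-z)y\|/\|y\|\le t+C_L\delta$.
\end{proof}

\section{Examples and optimality}\label{sec:examples}

We close with three examples that limit the rates which can hold uniformly
over all operators. They rest on the fact that an exact trial space has to
resolve the eigenvalues of a normal operator individually. We use the
following theorem of Bhatia, Davis and McIntosh \cite{BDM}: there is an
absolute constant $c_1$ such that $\|Z\|\le c_1t^{-1}\|XZ-ZY\|$ whenever $X$
and $Y$ are bounded normal operators whose spectra have distance at least $t$.

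\begin{lemma}\label{lem:count}
  Let $A_0$ be normal with finite spectrum, whose points have mutual distances
  at least $t$, and with spectral projections $\Pi_\lambda$. Let
  $\|E\|\le\theta t$, and let $N\subset M$ be closed subspaces invariant under
  all resolvents of $A_0+E$ such that $U=M\ominus N$ has finite dimension. If
  a trial space $F$ satisfies $\|\Pi_\lambda P_F\|^2\le1/m$ for all $\lambda$,
  then
  \[\tr(P_UP_F)\le\frac{\dim U}{m}+C\theta\dim F.\]
\end{lemma}
\begin{proof}
  We may assume $\theta<1/3$ and $6c_1\theta<1/2$. Let $\Pi$ be the sum of the
  $\Pi_\lambda$ over a subset of the spectrum. For $0\le s\le1$ let $\Pi+Y_s$
  be the Riesz projection of $A_0+sE$ for the discs of radius $t/3$ around
  this subset. Suppose that $\|Y_s\|\le1/2$. Then the commutator of $A_0$ and
  $Y_s$ has norm at most $3\theta t$. So the off-diagonal blocks of $Y_s$ with
  respect to $\Pi$ have norm at most $3c_1\theta$. The identity
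  $\Pi Y_s+Y_s\Pi+Y_s^2=Y_s$ bounds the diagonal blocks by $\|Y_s\|^2$. Hence
  $\|Y_s\|\le6c_1\theta$. Since $Y_0=0$, continuity in $s$ shows that
  $\|Y_1\|\le6c_1\theta$.

  The projection $\Pi+Y_1$ leaves $M$ invariant. Therefore
  $\|\Pi P_M-P_M\Pi\|=r(\Pi,M)\le6c_1\theta$, and likewise for $N$. For
  $\Theta=2\Pi-I$ this gives $\|P_U-\Theta P_U\Theta\|\le24c_1\theta$.
  Averaging over all subsets of the spectrum, we obtain
  $\|P_U-\sum_\lambda\Pi_\lambda P_U\Pi_\lambda\|\le24c_1\theta$. Thus
  \[\tr(P_UP_F)\le\tr\Bigl(P_U\sum_\lambda\Pi_\lambda P_F\Pi_\lambda\Bigr)
  +24c_1\theta\dim F,\]
  and the sum on the right has norm at most $1/m$.
\end{proof}

In the examples, $\Lambda$ consists of $m$ points of a square grid in the unit
disc with mesh size $t=m^{-1/2}$. We put
$D=\diag(\lambda)_{\lambda\in\Lambda}$ and $f=m^{-1/2}(1,\dots,1)\in\C^m$.

\begin{example}
  \emph{The order $\sqrt{k/n}$ in Theorem~\ref{theo:enlarge} is optimal for
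  all $k\le n$.} Let $m=\lceil2n/k\rceil$, $A=D\otimes I_k$ and
  $F=f\otimes\C^k$. If $U\supset F$ is $\delta$-exact and $\dim U\le n$, then
  Lemmas~\ref{lem:sarason} and~\ref{lem:count} give $k\le k/2+Ck\delta/t$.
  Hence $\delta\ge c\sqrt{k/n}$.
\end{example}

\begin{example}
  \emph{The exponent $1/4$ in Theorem~\ref{theo:basis} is optimal.} For each
  $n$ we construct an operator $A$ with $\|A\|\le16$ such that a
  $\delta$-exact trial space $U$ with $\dim U\le n$ and
  $\gamma_{A_U}\le\gamma_A+\delta$ can only exist if $\delta\ge cn^{-1/4}$.
  The operator has $m$ simple eigenvalues, and the condition number of each of
  them depends on $m$ further eigenvectors.

  Let $m=\lceil2\sqrt n\rceil$. On
  $H=\ell^2\oplus\bigoplus_{\mu\in\Lambda}(\C\oplus\C^m)$ consider
  \[A_0=(-3I)\oplus\bigoplus_{\mu\in\Lambda}\bigl((\mu+3)\oplus D\bigr).\]
  Write $e_\mu=(1,0)$ and $f_\mu=(0,f)$ in the summand with index $\mu$, and
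  set
  \[S=I-\sum_\mu\iprod{\cdot}{f_\mu}e_\mu,\qquad A=SA_0S^{-1}.\]
  Then $\|S\|,\|S^{-1}\|\le2$. The Riesz projection of $A$ at $\mu+3$ is
  $R_\mu=\iprod{\cdot}{e_\mu+f_\mu}e_\mu$, which has norm $\sqrt2$.

  Suppose that $U$ is as above with $\delta\le\rho^2t$, where $\rho>0$ is
  small, and take $E$, $M$, $N$ from Lemma~\ref{lem:sarason}. All implied
  constants below are absolute. At $z=\mu+3-\rho t$ we have
  $\rho t(A-z)^{-1}=R_\mu+O(\rho)$, and a Neumann series gives
  $\rho t(A+E-z)^{-1}=R_\mu+O(\rho)$ as well. So \eqref{eq:exact} and
  $\gamma_{A_U}(z)\le\gamma_A(z)+\rho^2t$ imply
  \[\|P_Ue_\mu\|\,\|P_U(e_\mu+f_\mu)\|=\|P_UR_\mu P_U\|\ge\sqrt2-O(\rho).\]
  Hence $e_\mu$ and $f_\mu$ lie within $O(\sqrt\rho)$ of $U$.

  The spaces $M_0=S^{-1}M$ and $N_0=S^{-1}N$ are invariant under the
  resolvents of $A_0+S^{-1}ES$, and $U_0=M_0\ominus N_0$ has the same
  dimension as $U$. From $Sf_\mu=f_\mu-e_\mu$ we get
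  $\dist(f_\mu,M_0)=O(\sqrt\rho)$. From $\iprod{x}{f_\mu}=\iprod{Sx}{f_\mu}$
  and $N\perp U$ we get $\|P_{N_0}f_\mu\|=O(\sqrt\rho)$. Thus
  $\|P_{U_0}f_\mu\|^2\ge1-O(\rho)$ for every $\mu$. Lemma~\ref{lem:count} with
  $F=\spn\set{f_\mu}{\mu\in\Lambda}$ and $\theta=4\rho^2$ now yields
  \[m(1-O(\rho))\le\frac nm+O(\rho^2)m\le\frac m4+O(\rho^2)m.\]
  This is false for a sufficiently small absolute $\rho$. Therefore
  $\delta>\rho^2t\ge cn^{-1/4}$.
\end{example}

\begin{example}
  \emph{No choice of matrices achieves \eqref{eq:main} with an exponent larger
  than $1/2$.} Let $m=n+1$ and let $B$ be any matrix with
  $|\gamma_B-\gamma_D|<t/4$ on $\C$. For $\lambda\in\Lambda$ we have
  $\gamma_B(\lambda)<t/4$, whereas $\gamma_B>t/4$ on the circle
  $|z-\lambda|=t/2$. By the maximum principle for the resolvent, $B$ has an
  eigenvalue inside each of these $n+1$ circles. Every matrix of size at most
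  $n$ therefore has an error of at least $\frac14(n+1)^{-1/2}$.
\end{example}

\end{document}
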